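\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\supp}{supp}
\newcommand{\uv}{\underline v}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}

\title{All Equilibrium Outcomes of\\ Persuasion with Verifiable Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender with state-independent preferences makes a true statement to a receiver who has $K$ actions. Titova and Zhang (2025) characterize the deterministic equilibrium outcomes of this game. We characterize all equilibrium outcomes by strengthening obedience to a linear condition, pairwise obedience. With a rich state space, this condition and incentive compatibility are necessary and sufficient up to null sets. With a finite state space, they are necessary and sufficient whenever the sender's highest payoff is attained in at least $K+2\log_2K+1$ states. This threshold is optimal up to an additive constant. Below it, an exact characterization requires counting messages, and recognizing equilibrium outcomes is complete for the existential theory of the reals. We also determine the equilibrium payoff set for rich state spaces and correct the characterization for stochastic evidence.
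\end{abstract}

\section{Introduction}

A drug maker chooses which trial results to show a regulator, who can reject the drug, approve it with restrictions, or approve it outright. A borrower chooses which accounts to show a bank that offers a few standard loans. In both cases the informed party can be vague but cannot lie, and the decision maker has a short list of options. A well-chosen disclosure may leave her indifferent among some of them. How she breaks the tie then affects what the informed party is willing to disclose.

We study the model of Titova and Zhang (2025; TZ henceforth). A sender observes the state and names a set that contains it. A receiver then takes one of $K$ actions, which the sender ranks in the same way in all states. Theorem 1 of TZ shows that every equilibrium outcome is incentive-compatible (IC) and obedient, and that these properties are sufficient when the outcome is deterministic. TZ point out that this leaves the nondeterministic outcomes uncharacterized. Those outcomes matter. With three states and three actions, one of them can be better for the sender than every deterministic equilibrium outcome by an arbitrarily large factor (Example~\ref{ex:mix}). Even with an atomless prior, they yield payoff pairs that deterministic equilibria cannot (Example~\ref{ex:rich}).

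Our first result, Theorem~\ref{thm:main}, removes the restriction to deterministic outcomes. We call an outcome \emph{pairwise obedient} if it can be generated by recommending lotteries over at most two actions, where the receiver is willing to follow each recommendation and all lotteries recommended in a given state are equally good for the sender. For a given outcome this is a linear condition, and for deterministic outcomes it is ordinary obedience. When the state space is rich, IC and pairwise obedience characterize equilibrium outcomes up to null sets. Proposition~\ref{prop:null} settles the null sets as well.

When the state space is finite, the sender can run out of distinct true statements. Theorem~\ref{thm:main} gives the exact additional condition and shows that it involves fewer than $K+2\log_2K+1$ states, those in which the sender does best. One would like to dispense with this condition. Our second result, Theorem~\ref{thm:sharp}, shows that this is impossible. The bound on the number of states is optimal up to an additive constant, and the condition can encode an arbitrary nonnegative matrix factorization problem.

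We then turn to commitment. TZ determine when the sender attains his commitment payoff. For rich state spaces, Theorem~\ref{thm:payoff} describes all equilibrium payoffs whether or not he does, and hence gives the exact value of commitment. The same argument characterizes equilibrium outcomes when evidence is stochastic (Theorem~\ref{thm:smm}). This corrects Theorem 3 of TZ, which holds with two actions but fails with three.

\subsubsection*{Related Literature}

The message space is that of Milgrom and Roberts (1986). We take three arguments from TZ: the use of skeptical off-path beliefs, the breaking of ties in the sender's favor, and purification by the theorem of Dvoretzky, Wald, and Wolfowitz (1951).

The closest later work is Gieczewski and Titova (2026). For finitely many types and an arbitrary message mapping, their Proposition 1 shows that equilibrium strategies are those that partition the types into individually rational coalitions ordered by payoff. Step 1 in our proof of Theorem~\ref{thm:main}(c) is essentially that result for the present game, combined with Hall's theorem. Their condition is imposed on strategies. We determine which outcomes admit such strategies and when messages can be eliminated from the answer, and we cover rich state spaces. Forges and Koessler (2008) characterize equilibrium payoffs geometrically when types are finite and messages are plentiful. Within one payoff level, our equilibria behave like the cheap-talk equilibria of Lipnowski and Ravid (2020).

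Shishkin, Titova, and Zhang (2026) show that the sender's equilibrium payoffs form an interval when the state lies in $[0,1]$ and the receiver's action increases in the posterior mean. Theorem~\ref{thm:payoff} extends that conclusion to arbitrary receiver preferences and describes both players' payoffs. Ali, Kleiner, and Zhang (2024) study senders who never gain from full revelation. In Koessler and Skreta (2023) and Whitmeyer and Zhang (2026), a mechanism or a mediator randomizes on the sender's behalf, so the indifference constraint that drives our analysis is absent. Hoefer, Manurangsi, and Psomas (2020) and Babichenko et al.\ (2023) study the complexity of computing equilibria and optimal schemes with evidence and with cheap talk. Our hardness result concerns checking a given outcome and rests on Shitov (2016).

\section{Model}

The sender (S, he) observes a state $\theta\in\Theta$ drawn from a full-support prior $\mu_0$. The state space is either \emph{finite} or \emph{rich}. In the rich case, $\Theta$ is a compact convex subset of a Euclidean space and $\mu_0$ is atomless. S sends a message $m\ni\theta$ from the set $M$ of nonempty Borel subsets of $\Theta$. The receiver (R, she) sees $m$ and chooses $j\in J=\{1,\dots,K\}$, where $K\ge2$. S earns $v(j)$, with $v$ strictly increasing. R earns $u(j,\theta)$, with $u$ bounded and Borel.

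The \emph{value} of a lottery $p\in\Delta J$ is $v(p):=\sum_jv(j)p(j)$. An action is \emph{optimal} for a finite measure $x$ on $\Theta$ if it maximizes $\int u(j,\theta)\dd x$. A set of actions is optimal if all its members are, and a lottery is optimal if its support is. Optimality is preserved when measures are added or rescaled. Let $\uv(\theta)$ be the lowest value of an action that is optimal for the point mass at $\theta$.

\begin{definition}
An \emph{equilibrium} consists of finitely supported distributions $\sigma(\cdot\mid\theta)$ over messages containing $\theta$, lotteries $\tau(m)\in\Delta J$, and beliefs $q(\cdot\mid m)\in\Delta\Theta$ such that
\begin{enumerate}[label=(\roman*),nosep]
\item every message sent in state $\theta$ maximizes $v(\tau(m))$ over $m\ni\theta$;
\item $\tau(m)$ is optimal for $q(\cdot\mid m)$ for every $m$;
\item $q$ is a regular conditional probability of the state given the message;\footnote{For rich $\Theta$, this means that $M$ carries a $\sigma$-algebra containing the singletons such that $\tau$ and $q(B\mid\cdot)$ are measurable, $\sigma(C\mid\cdot)$ is $\mu_0$-measurable, and $\int_B\sigma(C\mid\theta)\dd\mu_0=\int_Cq(B\mid m)\dd\nu$ for all measurable $B$ and $C$, where $\nu$ is the distribution of the message. Our necessity arguments hold for every such $\sigma$-algebra. In our constructions, the messages sent outside a null set of states are indexed one-to-one by a Borel set, and $C$ is measurable if the set of its indices is Borel.}
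\item $q(m\mid m)=1$ for every $m$.
\end{enumerate}
\end{definition}

An \emph{outcome} is a Borel map $\alpha:\Theta\to\Delta J$. It is an \emph{equilibrium outcome} if $\alpha(\cdot\mid\theta)=\sum_m\sigma(m\mid\theta)\tau(m)$ for all $\theta$ in some equilibrium. S's interim payoff is $v_\alpha(\theta):=v(\alpha(\cdot\mid\theta))$, and his ex-ante payoff is $V_\alpha:=\int v_\alpha\dd\mu_0$. The outcome is \emph{IC} if $v_\alpha\ge\uv$ in every state. It is \emph{obedient} if each action $j$ is optimal for the measure $\alpha(j\mid\theta)\dd\mu_0$, and \emph{deterministic} if every $\alpha(\cdot\mid\theta)$ is degenerate.

\section{Equilibrium Analysis}

Given an outcome $\alpha$, define
\[
L_w:=\{\theta: v_\alpha(\theta)=w\},\qquad U_w:=\{\theta: v_\alpha(\theta)\ge w\}.
\]
We call $w$ a \emph{level} if $L_w\ne\varnothing$. In an equilibrium that induces $\alpha$, condition (i) implies that
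\begin{equation}\label{eq:level}
\text{every message $m$ sent in a state of $L_w$ satisfies } v(\tau(m))=w\text{ and }m\subseteq U_w.
\end{equation}
We therefore begin with the lotteries of a given value. Let $E$ be the collection of sets of one or two actions, and let
\[
E_w:=\bigl\{\{k\}:v(k)=w\bigr\}\cup\bigl\{\{i,j\}:v(i)<w<v(j)\bigr\}.
\]
Then $|E_w|\le K^2/4$. For $e\in E_w$, let $\ell^w_e$ be the unique lottery with support $e$ and value $w$. The following decomposition is classical and familiar from the Skorokhod embedding.

\begin{lemma}\label{lem:two}
There is a Borel map $p\mapsto b(\cdot\mid p)\in\Delta E$ such that, if $v(p)=w$, then $b(\cdot\mid p)$ is supported on $\{e\in E_w:e\subseteq\supp p\}$ and $p=\sum_eb(e\mid p)\ell_e^w$.
\end{lemma}

\begin{proof}
Let $H:=\sum_{v(j)>w}(v(j)-w)p(j)=\sum_{v(i)<w}(w-v(i))p(i)$. Put $b(\{k\}\mid p):=p(k)$ if $v(k)=w$. If $H>0$ and $v(i)<w<v(j)$, put
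\[
b(\{i,j\}\mid p):=p(i)p(j)(v(j)-v(i))/H.
\]
All other weights are zero. Since $\ell^w_{\{i,j\}}(i)=(v(j)-w)/(v(j)-v(i))$, the mixture gives probability $p(i)$ to each $i$ with $v(i)<w$. The case $v(j)>w$ is symmetric. Thus the mixture is $p$, and its weights sum to one.
\end{proof}

\begin{definition}
A \emph{pairing} of $\alpha$ is a Borel map $\beta:\Theta\to\Delta E$ such that, for every level $w$ and every $\theta\in L_w$, $\beta(\cdot\mid\theta)$ is supported on $E_w$ and $\alpha(\cdot\mid\theta)=\sum_e\beta(e\mid\theta)\ell^w_e$. The outcome is \emph{pairwise obedient} if it has a pairing such that
\begin{equation}\tag{PO}\label{eq:PO}
\int_{\{v_\alpha\in I\}}\bigl(u(j,\theta)-u(j',\theta)\bigr)\beta(e\mid\theta)\dd\mu_0\ge0
\end{equation}
for all Borel $I\subseteq\mathbb R$, $e\in E$, $j\in e$, and $j'\in J$.
\end{definition}

In words, R is told S's payoff and a set $e$, and she is willing to take every action in $e$. Pairwise obedience implies obedience, because $\alpha(j\mid\theta)$ is a combination of the $\beta(e\mid\theta)$ with $e\ni j$ whose coefficients are nonnegative functions of $v_\alpha(\theta)$. A deterministic outcome has only the pairing $\beta(\{j\}\mid\theta)=\alpha(j\mid\theta)$, and for it the two notions coincide.

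If $K\le3$, then $|E_w|\le2$, so the only pairing is $b(\cdot\mid\alpha(\cdot\mid\theta))$ and \eqref{eq:PO} is checked by substitution. For any $K$ and finite $\Theta$, checking pairwise obedience is a linear program of polynomial size.

\begin{example}\label{ex:mix}
Let $\Theta=\{1,2,3\}$, $\mu_0=(\varepsilon,\varepsilon,1-2\varepsilon)$, and $v=(0,1,2)$. The vectors $(\mu_0(\theta)u(j,\theta))_\theta$ for $j=1,2,3$ are
\[
(0,0,0),\qquad(3,2,-6),\qquad(0,1,-2),
\]
so $\uv=(1,1,0)$. Recommend action 2 in state 1, the even lottery over actions 1 and 3 in state 2, and each of these with probability $1/2$ in state 3. R's three actions earn $(0,0,-1)$ on the first recommendation and $(0,-1,0)$ on the second. The outcome is thus IC and pairwise obedient, and S earns 1 in every state. By Lemma~\ref{lem:skeptic} below, the messages $\{1,3\}$ and $\{2,3\}$ implement it. In contrast, R takes action 1 on learning only that the state lies in a set containing state 3, and she takes action 2 on every other set. No deterministic equilibrium outcome gives S more than $2\varepsilon$.
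\end{example}

With finitely many states, we must also ask whether there are enough messages. A \emph{factorization} of level $w$ is a finite list of pairs $(x_n,p_n)$, where $x_n$ is a nonzero measure on $L_w$ and $p_n$ is a lottery of value $w$ that is optimal for $x_n$, such that
\begin{equation}\label{eq:fact}
\mu_0(\theta)\alpha(j\mid\theta)=\sum_nx_n(\theta)p_n(j)\qquad\text{for all }\theta\in L_w,\ j\in J.
\end{equation}
The factorization \emph{fits} if, for every family $\mathcal F$ of subsets of $L_w$ that is closed under taking supersets in $L_w$,
\begin{equation}\label{eq:hall}
\#\{n:\supp x_n\in\mathcal F\}\le2^{|U_w\setminus L_w|}\,|\mathcal F|.
\end{equation}
Let $r_w$ count the sets $e\in E_w$ that are contained in $\supp\alpha(\cdot\mid\theta)$ for some $\theta\in L_w$. Level $w$ is \emph{crowded} if
\[
2^{|U_w\setminus L_w|}<r_w\qquad\text{and}\qquad|U_w|<\kappa(K):=K+2\log_2K+1.
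\]
The crowded levels together contain fewer than $\kappa(K)$ states.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Every equilibrium outcome is IC and pairwise obedient.
\item Let $\Theta$ be rich. An outcome agrees $\mu_0$-almost everywhere with an equilibrium outcome if and only if it is IC almost everywhere and pairwise obedient.
\item Let $\Theta$ be finite. An outcome is an equilibrium outcome if and only if it is IC and pairwise obedient and each crowded level has a factorization that fits. In particular, if $v_\alpha$ attains its maximum in at least $\kappa(K)$ states, then $\alpha$ is an equilibrium outcome if and only if it is IC and pairwise obedient.
\end{enumerate}
\end{theorem}

All our constructions use the skeptical beliefs of TZ, in the following form.

\begin{lemma}\label{lem:skeptic}
Let $M^*$ be the set of messages used by a strategy $\sigma$, and let $\tau$ and $q$ satisfy (ii)--(iv) on $M^*$. Suppose there is a function $f\ge\uv$ such that $v(\tau(m))\le f(\theta)$ whenever $\theta\in m\in M^*$, with equality if $\sigma(m\mid\theta)>0$. Then $(\sigma,\tau,q)$ extends to an equilibrium.
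\end{lemma}

\begin{proof}
After $m\notin M^*$, let R be certain of a state that minimizes $\uv$ on $m$ and take her lowest optimal action. This gives S at most $\uv(\theta)\le f(\theta)$ in each state $\theta\in m$, so (i) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
[Part (a)] Let $(\sigma,\tau,q)$ induce $\alpha$. The message $\{\theta\}$ secures $\uv(\theta)$, so $\alpha$ is IC. Define
\[
\beta(e\mid\theta):=\sum_m\sigma(m\mid\theta)\,b(e\mid\tau(m)).
\]
If necessary, reset $\beta$ to $b(\cdot\mid\alpha(\cdot\mid\theta))$ on a null set to make it Borel. By \eqref{eq:level} and Lemma~\ref{lem:two}, $\beta$ is a pairing. Let $\nu$ be the distribution of the message. By \eqref{eq:level} and (iii), the left side of \eqref{eq:PO} equals
\[
\int_M\one\{v(\tau(m))\in I\}\,b(e\mid\tau(m))\left[\int_\Theta\bigl(u(j,\theta)-u(j',\theta)\bigr)\dd q(\theta\mid m)\right]\mathrm d\nu(m).
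\]
If $b(e\mid\tau(m))>0$, then $j\in e\subseteq\supp\tau(m)$, so the bracket is nonnegative by (ii).

[Part (b)] Necessity follows from part (a), after resetting the pairing on a null set. For sufficiency, let $\beta$ satisfy \eqref{eq:PO}. We give each pair $(w,e)$ its own message by adding one identifying state to the level set.

\emph{Step 1: removing a null set.} Let $\rho$ be the distribution of $v_\alpha$, and let $(\mu^w)$ be a regular conditional distribution of $\theta$ given $v_\alpha=w$. Define the measures $\mathrm dx_{w,e}:=\beta(e\mid\cdot)\dd\mu^w$. Let $G$ be the Borel set of those $w$ for which $\mu^w(L_w\cap\{\uv\le w\})=1$ and every $e$ is optimal for $x_{w,e}$. Almost-everywhere IC and \eqref{eq:PO} give $\rho(G)=1$. Let $\bar w:=\max\supp\rho$. Delete from $G$ all $w>\bar w$, and delete $\bar w$ unless it is an atom of $\rho$. We still have $\rho(G)=1$. Put
\begin{align*}
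D&:=\{(w,e):w\in G,\ x_{w,e}\ne0\},\\
\Theta^*&:=\{\theta:v_\alpha(\theta)\ge\uv(\theta),\text{ and }(v_\alpha(\theta),e)\in D\text{ whenever }\beta(e\mid\theta)>0\}.
\end{align*}
If $x_{w,e}=0$, then $\beta(e\mid\cdot)$ vanishes $\mu^w$-almost everywhere. Hence $\mu^w(\Theta^*\cap L_w)=1$ for every $w\in G$, and $\mu_0(\Theta^*)=1$.

\emph{Step 2: messages.} If $\bar w\in G$, then $\mu^{\bar w}=\mu_0(\cdot\mid L_{\bar w})$ is atomless. In that case choose distinct states $t_{\bar w,e}\in\Theta^*\cap L_{\bar w}$, one for each $(\bar w,e)\in D$, and delete them from $\Theta^*$. The conclusions of Step 1 are unaffected. For each $w\in G$ below $\bar w$, the set $\Theta^*\cap\{v_\alpha>w\}$ has positive probability and is therefore infinite. Choose distinct states $t_{w,e}$ in it, without deleting them. For $(w,e)\in D$, let
\[
m_{w,e}:=(\Theta^*\cap L_w)\cup\{t_{w,e}\}\subseteq U_w.
\]
These messages are distinct: the minimum of $v_\alpha$ on $m_{w,e}$ is $w$, and the added state identifies $e$.

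\emph{Step 3: strategies.} In state $\theta\in\Theta^*\cap L_w$, S sends $m_{w,e}$ with probability $\beta(e\mid\theta)$. After $m_{w,e}$, R's belief is proportional to $x_{w,e}$ and she plays $\ell_e^w$. The joint distribution of $(w,e,\theta)$ is $\rho(\mathrm dw)\,x_{w,e}(\mathrm d\theta)$, so (iii) holds. Conditions (ii) and (iv) hold by Step 1.

In a deleted state $t_{\bar w,e}$, S sends $m_{\bar w,e}$. Every remaining state $\theta$ lies in none of the messages $m_{w,e}$. There S sends $\{\theta\}$ and R takes her lowest optimal action. Apply Lemma~\ref{lem:skeptic} with $f=\uv$ on these remaining states and $f=v_\alpha$ elsewhere. The resulting equilibrium induces $\alpha$ on $\Theta^*$.

[Part (c)] Given part (a), it is enough to prove the following two statements.

\emph{Step 1: an IC outcome is an equilibrium outcome if and only if every level has a factorization that fits.} Each subset of $L_w$ is the intersection with $L_w$ of exactly $2^{|U_w\setminus L_w|}$ subsets of $U_w$. By Hall's marriage theorem, \eqref{eq:hall} is therefore equivalent to the existence of distinct messages $m_n$ with
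\begin{equation}\label{eq:sdr}
\supp x_n\subseteq m_n\subseteq U_w.
\end{equation}
In an equilibrium, list the messages $m_n$ sent on $L_w$, and put $x_n(\theta):=\mu_0(\theta)\sigma(m_n\mid\theta)$ and $p_n:=\tau(m_n)$. By \eqref{eq:level}, this is a factorization satisfying \eqref{eq:sdr}.

Conversely, take a factorization and such messages at every level. Messages of different levels differ, since the minimum of $v_\alpha$ on a message is its level. Let $\sigma(m_n\mid\theta):=x_n(\theta)/\mu_0(\theta)$ and $\tau(m_n):=p_n$, with beliefs given by Bayes' rule. By \eqref{eq:fact}, these are strategies that induce $\alpha$. Lemma~\ref{lem:skeptic} applies with $f=v_\alpha$.

\emph{Step 2: under pairwise obedience, every level that is not crowded has a factorization that fits.} The nonzero measures $x_e:=\mu_0\,\beta(e\mid\cdot)$ on $L_w$, together with the lotteries $\ell^w_e$, form a factorization with at most $r_w$ terms. It fits if $r_w\le2^{|U_w\setminus L_w|}$.

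Suppose instead that $N:=|U_w|\ge\kappa(K)$. Consider the measures on $L_w$ that have the same mass as $x_e$ and the same integrals of $u(j,\cdot)-u(1,\cdot)$ for $j=2,\dots,K$. The set $e$ is optimal for all of them. They form a polytope defined by nonnegativity and $K$ equations, so each vertex is supported on at most $K$ states. Writing each $x_e$ as a mixture of vertices yields a factorization in which every support has at most $K$ states.

The matrices $x_np_n^{\top}$ have rows orthogonal to $(v(j)-w)_j$, so they lie in a space of dimension $|L_w|(K-1)$. By Carath\'eodory's theorem for cones, we can rescale the $x_n$ and keep at most $N(K-1)$ terms. Each term has at least $2^{N-K}$ messages satisfying \eqref{eq:sdr}. Distinct messages can thus be chosen one at a time if $2^{N-K}\ge N(K-1)$. Since $\kappa(K)\le2K+2$, we have
\[
\kappa(K)(K-1)<2K^2=2^{\kappa(K)-K}.
\]
As $2^N/N$ increases for $N\ge2$, the required inequality holds for all $N\ge\kappa(K)$.
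\end{proof}

If $\alpha$ is deterministic or $K=2$, then $r_w=1$ and no level is crowded. Theorem~\ref{thm:main} therefore contains Theorem 1 of TZ, with the qualification about null sets discussed in Section~\ref{ss:null}. Crowding also disappears if S may attach one of $\lfloor K^2/4\rfloor$ cheap-talk labels to his message, since he can then send $L_w$ with a label for $e$.

Pairwise obedience can also be written as a family of inequalities on $\alpha$ itself. Let $B(\theta)\subseteq\Delta E$ be the polytope of values that a pairing may take in state $\theta$.

\begin{proposition}\label{prop:dual}
An outcome $\alpha$ is pairwise obedient if and only if, for all bounded Borel functions $\lambda_{e,j,j'}:\mathbb R\to\mathbb R_+$,
\[
\int_\Theta\ \max_{\beta\in B(\theta)}\ \sum_{e\in E}\sum_{j\in e}\sum_{j'\in J}\lambda_{e,j,j'}(v_\alpha(\theta))\,\beta(e)\bigl(u(j,\theta)-u(j',\theta)\bigr)\dd\mu_0\ge0.
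\]
\end{proposition}

\begin{proof}
For necessity, evaluate the sum at a pairing that satisfies \eqref{eq:PO} and condition on $v_\alpha$. For sufficiency, note that the pairings form a bounded, closed, convex, and hence weakly compact subset of $L^2(\mu_0)^E$. Each inequality in \eqref{eq:PO} defines a weakly closed set. If no pairing satisfies all of them, then no pairing satisfies some finite subfamily. Separation in Euclidean space gives a nonnegative combination of their left sides that is negative for every pairing. This combination defines simple functions $\lambda_{e,j,j'}$. Some pairing attains the displayed maximum in every state: order the finitely many bases of the linear program and select the first optimal basic solution. The integral is therefore negative.
\end{proof}

\subsection{Rich State Space}\label{ss:null}

Integral conditions cannot control an outcome on a null set. For example, an IC and obedient deterministic outcome remains so if we prescribe action $K$ in one state, even when that action is strictly dominated. Theorem 1(b) of TZ must therefore also be read up to null sets. The next result gives the state-by-state characterization.

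\begin{proposition}\label{prop:null}
Let $\Theta$ be rich. Then $\alpha$ is an equilibrium outcome if and only if it is IC and pairwise obedient and every level $w$ satisfies the following conditions.
\begin{enumerate}[label=(\alph*),nosep]
\item If $U_w$ is infinite, then for each $\theta\in L_w$, $\alpha(\cdot\mid\theta)$ is a mixture of lotteries $\ell^w_e$, each optimal for some belief on $U_w$.
\item If $U_w$ is finite, then some of the sets $m\subseteq U_w$ can each be assigned a lottery $p_m$ of value $w$, optimal for some belief on $m$, so that $\alpha(\cdot\mid\theta)\in\operatorname{conv}\{p_m:\theta\in m\}$ for all $\theta\in L_w$.
\end{enumerate}
\end{proposition}

\begin{proof}
Necessity follows from Theorem~\ref{thm:main}(a), \eqref{eq:level}, and Lemma~\ref{lem:two}. For sufficiency, keep $\Theta^*$ and the messages $m_{w,e}$ from the proof of Theorem~\ref{thm:main}(b), and change play only outside $\Theta^*$. If $U_w$ is finite, then $w\notin G$, so $L_w$ is disjoint from $\Theta^*$. At such a level, use the messages, beliefs, and weights in (b).

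Now let $U_w$ be infinite. For each $e$ that appears in (a), fix a belief with finite support $F_{w,e}\subseteq U_w$ for which $e$ is optimal. One exists because the mean of the vector $(u(j,\theta))_j$ lies in the convex hull of its values. Number the members of $E$ from $1$ to $|E|$. For $\theta\in L_w\setminus\Theta^*$, enlarge $F_{w,e}\cup\{\theta\}$ to a finite subset of $U_w$ that differs from every $m_{w,e'}$ and whose cardinality is congruent to the number of $e$ modulo $|E|$. In state $\theta$, S sends this set with the weight of $\ell^w_e$ in (a).

The set determines $w$ through the minimum of $v_\alpha$, and it determines $e$ through its cardinality. So R can hold the fixed belief and play $\ell_e^w$ without conflict. The new messages together have probability zero, so (iii) is unaffected. Lemma~\ref{lem:skeptic} applies with $f=v_\alpha$.
\end{proof}

\subsection{Finite State Space}

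The condition on crowded levels is needed as soon as R has three actions.

\begin{example}\label{ex:crowd}
Let $\Theta=\{1,2\}$ with a uniform prior, and let $v=(0,1,3)$. Set $u(k,\theta)=\frac14-\one\{\theta=k\}$ for $k=1,2$ and $u(3,\theta)=0$. Recommend $\ell^2_{\{1,3\}}$ with probability $\frac14$ in state 1 and $\frac34$ in state 2, and recommend $\ell^2_{\{2,3\}}$ otherwise. The posteriors $(\frac14,\frac34)$ and $(\frac34,\frac14)$ make these lotteries optimal. Revealing either state gives S at most 1. The outcome is thus IC and pairwise obedient. To earn 2 in equilibrium, however, S must send $\Theta$ in both states. This is impossible because $\alpha(\cdot\mid1)\ne\alpha(\cdot\mid2)$.
\end{example}

Recall that $\exists\mathbb R$ is the class of problems that reduce in polynomial time to the solvability of polynomial inequalities over the reals. It contains NP. Shitov (2016, Theorem 2) proves that the following problem is $\exists\mathbb R$-complete: given a nonnegative rational matrix $Y$ and an integer $r$, decide whether $Y$ is a sum of at most $r$ nonnegative rank-one matrices. For its NP-hardness, see also Vavasis (2009).

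\begin{theorem}\label{thm:sharp}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For every $K\ge12$, there is a finite game with $K$ actions and more than $K+2\log_2K-10$ states in which some IC and pairwise obedient outcome with constant $v_\alpha$ is not an equilibrium outcome.
\item Given a finite game and an outcome with rational data, deciding whether the outcome is an equilibrium outcome is $\exists\mathbb R$-complete. For each fixed $K$, it can be decided in polynomial time.
\end{enumerate}
\end{theorem}

\begin{proof}
Both constructions have a set $C$ of $s\ge2$ \emph{core} states and $h$ \emph{spare} states. In spare states, $u=0$. For each $k\in C$, R has an action, \emph{bet $k$}, that pays $\frac1{2s}-\one\{\theta=k\}$ in core state $\theta$. For a measure $x$ on $C$, define $\hat x$ by the following mutually inverse linear formulas:
\[
\hat x(k)=x(k)-\frac1{2s}\sum_{\theta\in C}x(\theta),\qquad x(k)=\hat x(k)+\frac1s\sum_{\theta\in C}\hat x(\theta).
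\]
Bet $k$ earns $-\hat x(k)$ under $x$. Moreover,
\begin{equation}\label{eq:full}
\hat x\ge0\text{ and }\hat x\ne0\quad\Longrightarrow\quad\supp x=C.
\end{equation}
We specify the prior and the outcome on $C$ through the matrix $(\mu_0(\theta)\alpha(j\mid\theta))$. Spare states have arbitrary positive weights. We omit the constant that normalizes the prior, and we name actions rather than number them.

[Part (a)] Let $d:=\lfloor K/6\rfloor$, $s:=K-2$, and $h:=\lceil2\log_2d\rceil-1$, so that $2^h<d^2$. Since $d\ge K/9$, we have $s+h>K+2\log_2K-10$. Name $6d-2\le s$ distinct core states
\[
a_2,\dots,a_{2d},\qquad b_{1-d},\dots,b_{d-1},\qquad c_1,\dots,c_d,\qquad c'_1,\dots,c'_d.
\]
Let $g$ equal $1$ on the $a$-states, $-1$ on the $b$-states, and $0$ elsewhere. Its entries sum to zero, so $g\cdot x=g\cdot\hat x$. Besides the bets, R has two actions that pay $g(\theta)$ and $-g(\theta)$. S's payoffs are distinct, positive for the bets $c'_j$, and negative for all other actions.

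For $1\le i,j\le d$, let $p^{ij}$ be the lottery of value 0 over the bets $c_i$ and $c'_j$. Let $\hat x^{ij}$ be the indicator of $\{a_{i+j},b_{i-j}\}$. On $C$, take the matrix $\sum_{i,j}x^{ij}(p^{ij})^\top$. In spare states, let the outcome be $p^{11}$. Then $v_\alpha\equiv0$.

Under $x^{ij}$, no action earns more than 0, and the bets $c_i$ and $c'_j$ earn 0. Hence $\alpha$ is pairwise obedient. It is IC because in every state some action of negative value is optimal. This is one of the actions $\pm g$ if $g(\theta)\ne0$, and one of the bets $c_1,c_2$ otherwise.

Suppose that an equilibrium induces $\alpha$. List the messages $m_n$ sent in core states. Let $x_n$ be the restriction of $\mu_0\,\sigma(m_n\mid\cdot)$ to $C$, and let $p_n:=\tau(m_n)$. Each $p_n$ has value 0, uses only the bets $c_i$ and $c'_j$, and is optimal for $x_n$. By linearity,
\[
Y:=\sum_n\hat x_np_n^\top=\sum_{i,j}\hat x^{ij}(p^{ij})^\top.
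\]

\emph{The list has at most $2^h$ terms.} If $p_n(k)>0$, optimality gives $-\hat x_n(k)\ge|g\cdot\hat x_n|\ge0$. For each bet $k$ in use, $\sum_n\hat x_n(k)p_n(k)=Y(k,k)=0$ is therefore a sum of nonpositive terms, all of which must vanish. So R's best payoff under each $x_n$ is 0, which means that $\hat x_n\ge0$ and $g\cdot\hat x_n=0$. By \eqref{eq:full}, $m_n\supseteq C$. Only $2^h$ messages contain $C$.

\emph{The list has at least $d^2$ terms.} The rows of $Y$ vanish outside the $a$- and $b$-states, so each $\hat x_n$ does too. Since $g\cdot\hat x_n=0$, it puts the same mass $\eta_n>0$ on these two groups. Since $v(p_n)=0$, the vector $(|v(k)|p_n(k))_k$ puts the same mass $\eta'_n>0$ on the $c$-bets and the $c'$-bets. Draw $n$ with probability proportional to $\eta_n\eta'_n$. Given $n$, draw four independent indices $\mathsf a,\mathsf b,\mathsf i,\mathsf j$ with respective distributions
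\[
\frac{\hat x_n(a_{\,\cdot})}{\eta_n},\qquad\frac{\hat x_n(b_{\,\cdot})}{\eta_n},\qquad\frac{|v(c_{\,\cdot})|\,p_n(c_{\,\cdot})}{\eta'_n},\qquad\frac{|v(c'_{\,\cdot})|\,p_n(c'_{\,\cdot})}{\eta'_n}.
\]
The probability that $(\mathsf a,\mathsf i)=(l,i)$ is proportional to $|v(c_i)|\,Y(a_l,c_i)$. In the same way, $Y$ determines the distributions of $(\mathsf a,\mathsf j)$, $(\mathsf b,\mathsf i)$, and $(\mathsf b,\mathsf j)$. It therefore determines the expectation of
\begin{align*}
\Phi&:=(\mathsf a-\mathsf i-\mathsf j)^2+(\mathsf b-\mathsf i+\mathsf j)^2\\
&\phantom{:}=\mathsf a^2+\mathsf b^2+2\mathsf i^2+2\mathsf j^2-2\mathsf a(\mathsf i+\mathsf j)-2\mathsf b(\mathsf i-\mathsf j).
\end{align*}
If we run the same experiment on the list $(x^{ij},p^{ij})$, then $\Phi=0$ and $(\mathsf a,\mathsf i)$ takes $d^2$ values. Both facts must hold for the equilibrium list as well. Given $n$, the variable $\mathsf a-\mathsf i-\mathsf j$ then has variance zero, so independence makes $\mathsf a$, $\mathsf i$, and $\mathsf j$ constant. Hence $n$ takes at least $d^2>2^h$ values, a contradiction.

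[Part (b)] By Carath\'eodory's theorem, a factorization that fits can be thinned to at most $|L_w|K$ terms, and it still fits. Encode the distinct messages in \eqref{eq:sdr} by zero-one variables. Step 1 of Theorem~\ref{thm:main}(c) then expresses the question as a polynomial system of polynomial size, so the problem is in $\exists\mathbb R$. For fixed $K$, we check IC, solve the linear program for \eqref{eq:PO}, and solve these systems only at crowded levels. Those systems have a bounded number of variables and bounded degree, so they can be decided in polynomial time.

For hardness, take a nonnegative $s\times t$ matrix $Y$ and an integer $1\le r\le s$. Adding an identity matrix as a diagonal block raises the least number of nonnegative rank-one summands by the size of that block, since each summand lies within one block. We may therefore assume that $Y\ne0$, $s\ge2$, and $r=2^h$ with $h\ge1$.

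Take $s$ core states and $h$ spare states. Besides the bets, R has actions $o_0,\dots,o_t$ that pay her 0. Let $v(o_0)=-1$ and $v(o_k)=k$ for $k\ge1$, and give the bets distinct values below $-1$. For $k\ge1$, let $p^k$ be the lottery of value 0 over $o_0$ and $o_k$, and let $\hat x^k$ be column $k$ of $Y$. On $C$, take the matrix $\sum_kx^k(p^k)^\top$. In spare states, prescribe $o_1$. Some bet is optimal in every state, so the outcome is IC. The spare states form level 1, which has a one-term factorization.

In a factorization of level 0, each lottery has the form $p_n=\sum_k\pi_n(k)p^k$ for a probability vector $\pi_n$. Such a lottery is optimal for $x_n$ exactly when $\hat x_n\ge0$. The $p^k$ are linearly independent, so \eqref{eq:fact} is equivalent to $Y=\sum_n\hat x_n\pi_n^\top$. Factorizations of level 0 thus correspond to representations of $Y$ as a sum of nonnegative rank-one matrices. By \eqref{eq:full}, every $x_n$ has support $C$, so a factorization fits exactly when it has at most $2^h=r$ terms. Step 1 of Theorem~\ref{thm:main}(c) completes the reduction.
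\end{proof}

\section{Value of Commitment}

The commitment payoff $V^*$ is the maximum of $V_\psi$ over obedient outcomes $\psi$ (Kamenica and Gentzkow, 2011). Theorem 2 of TZ determines when S attains it. We now ask what equilibria deliver in general. For this purpose, finitely many lotteries suffice.

Let $Z:=\{\ell_e^{v(k)}:k\in J,\ e\in E_{v(k)}\}$. This set consists of the pure actions and the two-action lotteries whose value equals that of a third action, so $|Z|=K+\binom K3$.

\begin{definition}
A \emph{scheme} is a Borel map $\gamma:\Theta\to\Delta Z$ such that $\gamma(z\mid\theta)=0$ whenever $v(z)<\uv(\theta)$, and each $z\in Z$ is optimal for the measure $\gamma(z\mid\theta)\dd\mu_0$. Its outcome is $\sum_z\gamma(z\mid\theta)z$. Let $\Psi^*$ be the set of outcomes of schemes.
\end{definition}

\begin{lemma}\label{lem:scheme}
Every equilibrium outcome belongs to $\Psi^*$.
\end{lemma}

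\begin{proof}
Let $p$ have value $w$, and let $k$ be the highest action with $v(k)\le w$. Consider $e=\{i,j\}\in E_w$ with $i<j$, so that $i\le k<j$. The lottery $\ell^w_e$ is a mixture of action $j$ and the lottery of value $v(k)$ on $\{i,j\}$. Both belong to $Z$. Together with Lemma~\ref{lem:two}, this gives Borel weights $c(z\mid p)$ with $p=\sum_zc(z\mid p)z$, where every $z$ of positive weight satisfies $\supp z\subseteq\supp p$ and $v(z)\ge v(k)$.

Given an equilibrium, put $\gamma(z\mid\theta):=\sum_m\sigma(m\mid\theta)\,c(z\mid\tau(m))$. If necessary, reset it to $c(z\mid\alpha(\cdot\mid\theta))$ on a null set to make it Borel. Each lottery decomposed in state $\theta$ has value $w\ge\uv(\theta)$. Because $\uv(\theta)$ is the value of an action, $v(k)\ge\uv(\theta)$ as well. Optimality of $z$ follows from (ii) and (iii), as in Theorem~\ref{thm:main}(a).
\end{proof}

Schemes that use only pure actions lead to the problem
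\begin{equation}\tag{P}\label{eq:P}
\overline V:=\max\bigl\{V_\psi:\psi\text{ is obedient, and }\psi(j\mid\theta)=0\text{ whenever }v(j)<\uv(\theta)\bigr\}.
\end{equation}
Full revelation with ties broken against S is feasible and yields $\underline V:=\int\uv\dd\mu_0$. The feasible set of \eqref{eq:P} and the set of all schemes are convex and weakly compact in $L^2$. In particular, the maximum is attained.

Every equilibrium outcome satisfies $\underline V\le V_\alpha\le\overline V$. The first inequality follows from IC. For the second, take a scheme with outcome $\alpha$ and replace each lottery by the highest action in its support. The result is feasible in \eqref{eq:P} and is weakly better for S.

\subsection{Rich State Space}

\begin{theorem}\label{thm:payoff}
Let $\Theta$ be rich, and let $F:J\times\Theta\to\mathbb R^n$ be bounded and Borel. The set of expectations of $F$ under equilibrium outcomes equals the set of its expectations under $\Psi^*$. This set is compact and convex, and each of its points is attained in an equilibrium in which S does not mix. In particular, S's equilibrium payoffs form the interval $[\underline V,\overline V]$, and the value of commitment is $V^*-\overline V$.
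\end{theorem}

\begin{proof}
One inclusion is Lemma~\ref{lem:scheme}. For the other, fix a scheme $\gamma$. Since $\mu_0$ is atomless, Theorem 2.1 of Dvoretzky, Wald, and Wolfowitz (1951) gives, for any finite list of bounded Borel functions $\phi$, a Borel partition $\{W_z\}_{z\in Z}$ such that
\[
\int_{W_z}\phi\dd\mu_0=\int_\Theta\phi\,\gamma(z\mid\cdot)\dd\mu_0\qquad\text{for all $z$ and all $\phi$ in the list.}
\]
Let the list contain the functions $u(j,\cdot)$, the coordinates of $F(j,\cdot)$, and the indicators $\one\{\uv>v(j)\}$, for all $j\in J$. Then $z$ is optimal for the restriction of $\mu_0$ to $W_z$, and $W_z\cap\{\uv>v(z)\}$ is null.

Remove these null sets and all null cells. In the removed states, S reveals the state and R takes her lowest optimal action. Elsewhere, S sends his cell $W_z$ and R plays $z$. Lemma~\ref{lem:skeptic} yields an equilibrium with the same expectation of $F$ as $\gamma$.

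The expectation of $F$ is a weakly continuous linear function of the scheme, which gives compactness and convexity. Finally, take $F=v$. Both $\underline V$ and $\overline V$ are attained by schemes, and they bound all equilibrium payoffs.
\end{proof}

Taking $F=(v,u)$ gives the set of equilibrium payoff pairs. Although S's strategy can be purified, R's cannot.

\begin{example}\label{ex:rich}
Let $\theta$ be uniform on $[0,1]$. Use the payoffs of Example~\ref{ex:crowd}, with $[0,\frac14]$ in the role of state 1 and $(\frac14,1]$ in the role of state 2. Actions 1 and 3 are optimal under the prior and give R zero, and $\uv\le1$. Complete pooling followed by $\ell^1_{\{1,3\}}$ is thus an equilibrium in which S earns 1 and R earns 0.

Now suppose that R earns 0 in a deterministic equilibrium outcome. Information is then worthless to her, so actions 1 and 3 are optimal on every non-null cell of the outcome. Each such cell therefore assigns probability $\frac14$ to $[0,\frac14]$. On it, action 2 is not optimal, and action 1 violates IC because $\uv=1$ on $[0,\frac14]$. Hence S earns 3.
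\end{example}

\subsection{Finite State Space}

With finitely many states, $\overline V$ need not be attained. The tie-breaking argument behind Theorem 2 of TZ applies to this smaller bound as well.

\begin{proposition}
Let $\Theta$ be finite. Then $\overline V$ is an equilibrium payoff if and only if \eqref{eq:P} has a deterministic solution.
\end{proposition}

\begin{proof}
A deterministic solution is IC and obedient, so it is an equilibrium outcome. Conversely, take an equilibrium with payoff $\overline V$ and replace each $\tau(m)$ by the highest action in its support. The new outcome is feasible in \eqref{eq:P}, so S cannot gain. Hence $\tau(m)$ is degenerate for every message sent, and the equilibrium outcome itself solves \eqref{eq:P}. It is deterministic by \eqref{eq:level}, since $v$ is strictly increasing.
\end{proof}

\section{A Model with a Stochastic Message Mapping}

TZ also consider the following variant, the SMM game. The state space is finite, and $[0,1]$ is partitioned into Borel sets $X^\theta$ of Lebesgue measure $\mu_0(\theta)$. In state $\theta$, S observes a label $\xi$ drawn uniformly from $X^\theta$ and sends a Borel set $m\ni\xi$. R's belief after $m$ must be supported on $\{\theta:X^\theta\cap m\ne\varnothing\}$. Equilibrium is otherwise defined as before, and the outcome in state $\theta$ averages over the label.

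Theorem 3 of TZ states that every IC and obedient outcome is an equilibrium outcome of this game. However, S can reveal the state after seeing his label, so his constraint must hold for each label and not only on average.

\begin{example}
Let $\Theta=J=\{1,2,3\}$ with a uniform prior, $v(j)=j$, and $u(j,\theta)=-(j-\theta)^2$. Let R take action 1 in state 1, action 3 in state 3, and each of these with probability $1/2$ in state 2. This outcome is IC. It is obedient because the posterior means are $4/3$ and $8/3$. But actions 1 and 3 are never optimal together, so any message after which R may take action 1 has value below 2. In state 2, S secures 2 by sending $\{\xi\}$. Action 1 is therefore never taken in state 2 in an equilibrium of the SMM game.
\end{example}

\begin{theorem}\label{thm:smm}
The set of equilibrium outcomes of the SMM game is $\Psi^*$.
\end{theorem}

\begin{proof}
In equilibrium, every message sent with a label $\xi\in X^\theta$ has value at least $\uv(\theta)$, since $\{\xi\}$ is available. Form the weights $\sum_m\sigma(m\mid\theta,\xi)\,c(z\mid\tau(m))$ as in Lemma~\ref{lem:scheme}, and average them over $\xi\in X^\theta$. The proof of that lemma shows that the result is a scheme with the same outcome.

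Conversely, fix a scheme $\gamma$. Partition each $X^\theta$ into Borel sets $X^\theta_z$ of measure $\mu_0(\theta)\gamma(z\mid\theta)$, taking $X^\theta_z$ empty if this number is zero. Let $W_z:=\bigcup_\theta X^\theta_z$. S sends the set $W_z$ that contains his label, and R plays $z$. By the definition of a scheme, $z$ is optimal for her posterior, and $v(z)\ge\uv(\theta)$ whenever $X_z^\theta\ne\varnothing$. The skeptical beliefs of Lemma~\ref{lem:skeptic}, with labels in place of states, complete the equilibrium.
\end{proof}

When $K=2$, $\Psi^*$ is exactly the set of IC and obedient outcomes, so the statement of TZ is correct in that case. For every $K$, S's best equilibrium payoff in the SMM game is $\overline V$.

\section{Conclusion}

We characterized the equilibrium outcomes of the disclosure game without assuming that they are deterministic. Beyond IC, an outcome must be generated by obedient lotteries over at most two actions among which the sender is indifferent. Any further restriction concerns a null set of states when the state space is rich, and fewer than $K+2\log_2K+1$ states when it is finite. The finite restriction cannot be removed, and unless $\mathrm P=\mathrm{NP}$ it cannot be checked in polynomial time. We have determined the threshold only up to an additive constant, and its exact value remains open.

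\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=2pt\parsep=0pt}\small
\item Ali, S. N., A. Kleiner, and K. Zhang (2024). From Design to Disclosure. arXiv:2411.03608.
\item Babichenko, Y., I. Talgam-Cohen, H. Xu, and K. Zabarnyi (2023). Algorithmic Cheap Talk. arXiv:2311.09011.
\item Dvoretzky, A., A. Wald, and J. Wolfowitz (1951). Elimination of Randomization in Certain Statistical Decision Procedures and Zero-Sum Two-Person Games. \emph{Annals of Mathematical Statistics} 22, 1--21.
\item Forges, F., and F. Koessler (2008). Long Persuasion Games. \emph{Journal of Economic Theory} 143, 1--35.
\item Gieczewski, G., and M. Titova (2026). Coalition-Proof Disclosure. arXiv:2610.15087.
\item Hoefer, M., P. Manurangsi, and A. Psomas (2020). Algorithmic Persuasion with Evidence. arXiv:2008.12626.
\item Kamenica, E., and M. Gentzkow (2011). Bayesian Persuasion. \emph{American Economic Review} 101, 2590--2615.
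\item Koessler, F., and V. Skreta (2023). Informed Information Design. \emph{Journal of Political Economy} 131, 3186--3232.
\item Lipnowski, E., and D. Ravid (2020). Cheap Talk with Transparent Motives. \emph{Econometrica} 88, 1631--1660.
\item Milgrom, P., and J. Roberts (1986). Relying on the Information of Interested Parties. \emph{RAND Journal of Economics} 17, 18--32.
\item Shishkin, D., M. Titova, and K. Zhang (2026). Withholding Verifiable Information. arXiv:2206.09918.
\item Shitov, Y. (2016). A Universality Theorem for Nonnegative Matrix Factorizations. arXiv:1606.09068.
\item Titova, M., and K. Zhang (2025). Persuasion with Verifiable Information. arXiv:2510.08251, version of October 2025.
\item Vavasis, S. A. (2009). On the Complexity of Nonnegative Matrix Factorization. \emph{SIAM Journal on Optimization} 20, 1364--1377.
\item Whitmeyer, M., and K. Zhang (2026). Mediated Disclosure. arXiv:2610.36490.
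\end{list}

\end{document}
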